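\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\poly}{poly}

\title{Exact Maximum Likelihood Decoding beyond Rank-Width\\
via Matrix Multiplication and Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

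\begin{document}
\maketitle

\begin{abstract}
Maximum-likelihood decoding minimizes the logical failure probability of a quantum code under stochastic Pauli noise.
Cheng and Pan compute each logical-class likelihood from a rank decomposition of width $r$ in $4^r$ operations, up to polynomial factors, and then compare all classes.
We lower this cost to $2^{(\omega/2+\eps)r}$, where $\omega$ is the matrix multiplication exponent; the bound $\omega\leq9/4$ gives $2.19^r$.
On the best decomposition, the exponent of our algorithm is optimal for every code among all tensor networks that contain each local noise table once.
We also remove the enumeration of classes: the number of evaluations is polynomial in the number of logical qubits and in the inverse posterior probability of the best class.
Finally, we go below the tensor-network lower bound under arbitrary independent single-qubit Pauli noise.
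A convolution identity evaluates the likelihoods of every $[[n,k]]$ CSS code in $\poly(n)2^{(n+k)/2}$ operations.
For identically distributed noise, it decodes punctured quantum Reed-Muller codes in $O(n\log n)$ operations.
Together with a recent contraction theorem, our label search also gives subexponential decoding of quantum LDPC codes with linear rank-width.
\end{abstract}

\section{Introduction}

A quantum memory relies on a classical algorithm to turn measured syndromes into corrections.
When the noise is a known stochastic Pauli channel, the best such rule is maximum-likelihood decoding (MLD).
It adds up the probabilities of all errors with the same logical effect and corrects for the class with the largest total.
Each total is a partition function~\cite{ChubbFlammia}, and the decoding problem is \#P-hard in general~\cite{IyerPoulin}.

Exact decoders usually evaluate these sums by contracting a tensor network (TN).
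Cheng and Pan~\cite{CP} showed that linear algebra over $\FF_2$ can compress this computation.
Their rank-decomposition dynamic program (Rank DP) evaluates one likelihood in $4^r$ operations, up to polynomial factors, on a decomposition of width $r$.
It gives polynomial-time MLD when $r$ is logarithmic and there are polynomially many logical classes.
On two Reed-Muller families, it is superpolynomially faster than contraction of a specified TN.

This result leaves three gaps.
The tables have only $2^r$ entries, yet combining two of them can cost $4^r$ operations.
A code with $k$ logical qubits requires $4^k$ evaluations.
The separation concerns one choice of network and, as its authors note, does not apply after algebraic preprocessing.
We therefore ask:
\begin{quote}
\emph{What is the cost of the best tensor-network decoder for a given code, and can exact decoding be cheaper still?}
\end{quote}

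We determine the exponent of this cost for every code and give an algorithm that attains it.
We then give exact decoders that run below it.

\subsection{Main results}

Let $Z_M(t;f)$ be the decoding partition function with constraint matrix $M$, target $t$, and local weight tables $f$, and let $N$ be the input size (Section~\ref{sec:prelim}).
It describes both code-capacity and circuit-level noise.
We show that every step of Rank DP is a batch of matrix products in a suitable basis.
The shapes of these products define a parameter $\mu(M)$, which we call the multiplication width.

\begin{theorem}[Informal version of Theorems~\ref{thm:fast} and~\ref{thm:lower}]
Fix $\eps>0$.
Given a rank decomposition of width $r$, one can evaluate $Z_M(t;f)$ exactly in $\poly(N)2^{(\omega/2+\eps)r}$ arithmetic operations.
On the best decomposition, the cost is $\poly(N)2^{(1+\eps)\mu(M)}$.
Every TN for $Z_M(t;\cdot)$ that contains each weight table once requires at least $2^{\mu(M)-1}$ multiplications.
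\end{theorem}

The base $4$ of~\cite{CP} becomes $2.19$ with the recent bound $\omega\leq9/4$~\cite{OpenAIMM}, and $2.28$ with the published bound $\omega<2.372$~\cite{Alman}.
Schoolbook matrix multiplication already gives $2.83$.
On random CSS codes, no such TN improves the factor $\omega/2$ (Proposition~\ref{prop:random}).

Our second result replaces the number of logical classes by the confidence of the optimal decision.

\begin{theorem}[Informal version of Theorem~\ref{thm:search}]
Suppose that there are $q$ logical bits and that the most likely label has posterior probability $\pi_*$.
Then, MLD can be performed exactly and deterministically with $O(q^3/\pi_*^2)$ partition-function evaluations.
\end{theorem}

Hence, logarithmic width gives polynomial-time MLD at any code rate, on every syndrome for which optimal decoding succeeds with at least inverse-polynomial probability.
This includes the case of polynomially many classes.
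Without a condition on $\pi_*$, the problem is NP-hard at logarithmic width (Proposition~\ref{prop:hard}).

Our third result gives separations that hold for every choice of generators, auxiliary indices, and contraction order.

\begin{theorem}[Informal version of Theorems~\ref{thm:css},~\ref{thm:rm}, and~\ref{thm:ldpc}]
Under arbitrary independent single-qubit Pauli noise on $n$ qubits, exact likelihood evaluation has the following costs.
\begin{center}\upshape
\begin{tabular}{lll}
\toprule
Code family & Lower bound for every such TN & This work\\
\midrule
Punctured Reed-Muller & $\Omega(n^2)$ & $O(n^{3/2}\sqrt{\log n})$\\
Random CSS, $k=1$ & $2^{\omega n/3-o(n)}\geq2^{2n/3-o(n)}$ & $\poly(n)2^{n/2}$\\
Asymptotically good LDPC & $2^{\Omega(n)}$ & $2^{O(n/\sqrt{\log n})}$\\
\bottomrule
\end{tabular}
\end{center}
The Reed-Muller cost drops to $O(n\log n)$ for generic or identically distributed noise.
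\end{theorem}

For comparison, the smallest operation bound stated for the Reed-Muller family in~\cite[Section~E.4]{CP} is $O(n^3)$.
The first two rows are elementary.
The upper bound in the last row uses the contraction theorem behind the recent refutation of the Exponential Time Hypothesis (ETH)~\cite{OpenAIETH}.

\subsection{Related work}

\paragraph{Exact decoding and rank-width.}
The Rank DP of~\cite{CP} builds on tree realizations of linear codes~\cite{Forney} and on the circuit simulator of de Colnet et al.~\cite{deColnet}.
The latter observe that a general join contains a matrix product, and they leave a better base open.
Kuyanov and Kissinger~\cite{Kuyanov} also obtain base $4$, and Geerts et al.~\cite{Geerts} recover a rank-width bound within a database-query framework.
Exact decoders for particular families include message passing for concatenated codes~\cite{Poulin}, a matchgate algorithm for the surface code with independent bit and phase flips~\cite{BSV}, and a transfer-matrix decoder for the gross code under bit flips~\cite{Xu}.
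The matchgate algorithm already lies outside our TN model, but it does not handle general Pauli noise.

\paragraph{Matrix multiplication in dynamic programs.}
Dorn~\cite{Dorn} used fast matrix multiplication on branch decompositions of graphs, where the exponent $\omega/2$ also arises.
Our normal form for a join is the classical decomposition of three subspaces.
Its quantum counterpart is the reduction of tripartite stabilizer states to Bell pairs and GHZ states~\cite{BFG}.
Austrin, Kaski, and Kubjas~\cite{AKK} bound the cost of arbitrary TNs by matrix ranks across cuts.
We use tensor ranks across tripartitions, for which the normal form makes the upper and lower bounds meet.

\paragraph{Finding probable labels.}
Kushilevitz and Mansour~\cite{KM} showed how to locate the large coefficients of a function with small Fourier $\ell_1$ norm.
Our search applies this principle to the logical posterior, using the bucketwise majority vote of heavy-hitter algorithms~\cite{CM}.
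The decoding observation is that the required Fourier queries do not increase the width.

\paragraph{Factorized noise and sparse networks.}
Writing a Pauli distribution as three binary factors is standard in statistical-mechanical mappings~\cite{ChubbFlammia}.
We apply this factorization after a partial Fourier transform, which turns the likelihood of any CSS code into a single convolution.
ETH was refuted by OpenAI~\cite{OpenAIETH} and independently by Anthropic; see~\cite{Majdoddin} for an account of the latter algorithm.
These results have been applied to list decoding of classical LDPC codes~\cite{LDPClist}.
Our LDPC likelihood bound is a short deduction from~\cite{OpenAIETH}.
The additional step is the maximization over exponentially many classes defined by dense logical operators.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:fast} gives the faster dynamic program and its matching lower bound, and Section~\ref{sec:search} treats many logical qubits.
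Section~\ref{sec:beyond} proves the separations, and Section~\ref{sec:discussion} discusses limitations.
Two width estimates are proved in the Supplemental Material.

\section{Preliminaries}
\label{sec:prelim}

This section recalls the decoding problem, the recurrence of~\cite{CP}, and matrix multiplication exponents.
Unless stated otherwise, we count exact arithmetic operations over $\mathbb{C}$ and comparisons of real numbers.
Logarithms have base two.

\subsection{Decoding via partition functions}

Let $M\in\FF_2^{m\times d}$ and $t\in\FF_2^m$, and let $\calB$ partition $[d]$ into at least two blocks.
For tables $f_B:\FF_2^B\to\mathbb{R}$, define
\begin{align}
 Z_M(t;f):=\sum_{e\in\FF_2^d:\,Me=t}\ \prod_{B\in\calB}f_B(e_B),
 \qquad N:=m+d+\sum_{B\in\calB}2^{|B|}.
\end{align}
We allow signed tables and assume that $Me=t$ is solvable.
Translating the tables by one solution reduces the target to $t=0$.

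In a decoding problem, the $f_B$ are the distributions of independent local faults.
A matrix $D$ gives the syndrome $s=De$, and a matrix $O$ with $q\geq1$ rows gives the logical label $\ell=Oe$.
Stacking them into $M$ gives the likelihood $P(s,\ell)=Z_M((s,\ell);f)$.
MLD asks for a label maximizing $\pi(\ell):=P(s,\ell)/P(s)$, where $P(s)=Z_D(s;f)>0$.

For an $[[n,k]]$ stabilizer code under independent single-qubit Pauli noise, the blocks are the pairs $e_i=(x_i,z_i)$ and $q=2k$.
Here, $\ker M$ is the binary stabilizer space $S$, and $\ker D$ is its symplectic complement $S^{\perp_s}$.
After translation, every likelihood is a \emph{stabilizer sum}
\begin{align}
 Z_S(f):=\sum_{u\in S}\prod_{i=1}^nf_i(u_i).
\end{align}

\subsection{Rank decompositions and Rank DP}

For $Y\subseteq[d]$, let $M_Y$ consist of the columns in $Y$, and set
\begin{align}
 I_Y:=\im M_Y\cap\im M_{\overline Y},\qquad \rho(Y):=\dim I_Y.
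\end{align}
The cut-rank $\rho$ is symmetric and submodular.
If $K=\ker M$ and $K_Y$ is its subspace of vectors supported in $Y$, then
\begin{align}
 \rho(Y)=\dim K-\dim K_Y-\dim K_{\overline Y}
 =\rank G_Y+\rank G_{\overline Y}-\rank G
 \label{eq:cutrank}
\end{align}
for any matrix $G$ whose rows span $K$ or $K^\perp$.

A \emph{rank decomposition} is a rooted binary tree $\calT$ whose leaves are the blocks.
Let $Y_u$ be the union of the blocks below a node $u$.
The width is $r(\calT):=\max_u\rho(Y_u)$, and $\rw(M)$ is its minimum over $\calT$.
This is the rank-width of the reduced Tanner graph of~\cite{CP}.
It is at most the Tanner-graph rank-width in their main theorem~\cite[Corollary~4.4]{CP}.
A decomposition of width at most $4\rw(M)$ can be found in time $\poly(N)2^{O(\rw(M))}$~\cite[Proposition~4.2]{CP}.

Take $t=0$.
For $h\in I_{Y_u}$, let $F_u(h)$ be the total weight of the assignments $x\in\FF_2^{Y_u}$ with $M_{Y_u}x=h$.
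Leaf tables are computed by enumeration, and the root entry is $Z_M(0;f)$.
At a node $u$ with children $u_1,u_2$, write $Y_1=Y_{u_1}$, $Y_2=Y_{u_2}$, $Y_3=\overline{Y_u}$, and $I_j=I_{Y_j}$.
Rank DP performs the \emph{join}~\cite[Proposition~4.5]{CP}
\begin{align}
 F_u(h_3)=\sum_{\substack{h_1\in I_1,\ h_2\in I_2\\h_1+h_2=h_3}}F_{u_1}(h_1)F_{u_2}(h_2),
 \qquad h_3\in I_3.
 \label{eq:join}
\end{align}
This is a polynomial identity, so it also holds for signed tables.
Its direct evaluation takes up to $4^{r(\calT)}$ products.

\subsection{Matrix multiplication exponents}

Let $R$ denote tensor rank over $\mathbb{C}$.
Write $\langle l_1,l_2,l_3\rangle$ for the tensor of an $l_1\times l_2$ by $l_2\times l_3$ matrix product, and $\langle l\rangle$ for $l$ independent scalar products.
For nonnegative integers $a,b,c$, set
\[
 \omega(a,b,c):=\lim_{j\to\infty}\frac1j\log R\bigl(\langle2^{ja},2^{jb},2^{jc}\rangle\bigr),
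 \qquad\omega:=\omega(1,1,1).
\]
This function is symmetric, homogeneous, and subadditive, and it lies between $a+b$ and $a+b+c$~\cite{BCS,LottiRomani}.
For $c=\min\{a,b,c\}$, it follows that
\begin{align}
 \frac{a+b+c}{3}\,\omega\leq\omega(a,b,c)\leq a+b+(\omega-2)c.
 \label{eq:omega}
\end{align}
The lower bound comes from adding the three cyclic shifts of $(a,b,c)$.
The upper bound comes from writing $(a,b,c)=(c,c,c)+(a-c,b-c,0)$.

For each $\eps>0$, one bilinear algorithm handles all shapes in $O(2^{\omega(a,b,c)+\eps(a+b+c)})$ operations.
Indeed, round $a,b,c$ up to multiples of $\lceil\max\{a,b,c\}/J\rceil$ for a large constant $J$.
Only finitely many ratios remain, and for each we recursively apply a fixed, nearly optimal rank decomposition of the corresponding tensor.

\section{Rank DP via matrix multiplication}
\label{sec:fast}

We first put the join into a normal form.
The same normal form then yields both the algorithm and the lower bound.

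\subsection{Normal form of a join}

Fix an internal node and set $W:=I_1\cap I_2\cap I_3$.
Choose complements
\begin{align}
 I_1\cap I_2=W\oplus W_a,\qquad
 I_2\cap I_3=W\oplus W_b,\qquad
 I_1\cap I_3=W\oplus W_c,
 \label{eq:complements}
\end{align}
and let $a,b,c$ be the dimensions of $W_a,W_b,W_c$.

\begin{lemma}[Join normal form]
\label{lem:normal}
There is an integer $\tau\geq0$ such that
\begin{align}
 \rho(Y_1)=\tau+a+c,\qquad\rho(Y_2)=\tau+a+b,\qquad\rho(Y_3)=\tau+b+c.
 \label{eq:dims}
\end{align}
After a linear change of index and a partial Walsh--Hadamard transform on each table, the join \eqref{eq:join} consists of $2^\tau$ independent products of a $2^c\times2^a$ matrix with a $2^a\times2^b$ matrix.
The index changes can be computed in polynomial time.
\end{lemma}

\begin{proof}
Each $I_j$ lies in the sum of the other two.
For example, any $h_1\in I_1$ equals $h_2+h_3$ with $h_j\in\im M_{Y_j}$, and this equation shows that $h_2\in I_2$ and $h_3\in I_3$.

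Write $I_{ij}:=I_i\cap I_j$.
Since $I_{12}\cap I_{13}=W$, we have $I_{12}+I_{13}=W\oplus W_a\oplus W_c$.
Let $G$ be a complement of this space in $I_1$.
As $I_1\subseteq I_2+I_3$, there is a linear map $\phi:G\to I_2$ such that $\psi(g):=g+\phi(g)\in I_3$ for all $g\in G$.
We claim that $\phi$ and $\psi$ are injective and that
\begin{align}
 I_2=W\oplus W_a\oplus W_b\oplus\phi(G),\qquad
 I_3=W\oplus W_b\oplus W_c\oplus\psi(G).
 \label{eq:direct}
\end{align}

Suppose that $\phi(g)=p+p'$ with $p\in I_{12}$ and $p'\in I_{23}$.
Then, $g+p=\psi(g)+p'$ lies in $I_{13}$.
Hence, $g\in I_{12}+I_{13}$, which forces $g=0$.
This proves injectivity and directness for $I_2$.
For spanning, write $h_2\in I_2$ as $h_1+h_3$ with $h_1\in I_1$ and $h_3\in I_3$.
Decompose $h_1=p+p''+g$ with $p\in I_{12}$, $p''\in I_{13}$, and $g\in G$.
Then, $h_2+p+\phi(g)=h_3+p''+\psi(g)$ lies in $I_{23}$, as required.
Exchanging the indices $2$ and $3$ proves the claim for $I_3$.
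Thus, \eqref{eq:dims} holds with $\tau:=\dim W+\dim G$.

For $\delta_1,\delta_2\in W$, $\alpha\in W_a$, $\beta\in W_b$, $\gamma\in W_c$, and $g\in G$, the vectors
\[
 h_1=\delta_1+\alpha+\gamma+g,\qquad
 h_2=\delta_2+\alpha+\beta+\phi(g),\qquad
 h_3=\delta_1+\delta_2+\beta+\gamma+\psi(g)
\]
satisfy $h_1+h_2=h_3$.
They give $|I_1||I_{23}|$ distinct solutions.
These are all solutions, because each $h_1$ has exactly $|I_{23}|$ completions.
In these coordinates, the join reads
\[
 F_u(\delta,\beta,\gamma,g)
 =\sum_{\delta_1+\delta_2=\delta}\ \sum_{\alpha}
 F_{u_1}(\delta_1,\alpha,\gamma,g)\,F_{u_2}(\delta_2,\alpha,\beta,g).
\]
The Walsh--Hadamard transform in the first argument removes the convolution:
\[
 \widehat F_u(\chi,\beta,\gamma,g)
 =\sum_{\alpha}\widehat F_{u_1}(\chi,\alpha,\gamma,g)\,\widehat F_{u_2}(\chi,\alpha,\beta,g).
\]
This is one matrix product for each of the $2^\tau$ pairs $(\chi,g)$.
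Gaussian elimination gives all the subspaces and maps.
\end{proof}

\subsection{Application to decoding and complexity}

\begin{definition}[Multiplication width]
Let $\tau_u,a_u,b_u,c_u$ be the parameters of Lemma~\ref{lem:normal} at an internal node $u$.
Set
\[
 \mu(\calT):=\max_u\bigl(\tau_u+\omega(a_u,b_u,c_u)\bigr),
 \qquad\mu(M):=\min_\calT\mu(\calT).
\]
\end{definition}

\begin{theorem}[Fast Rank DP]
\label{thm:fast}
Fix $\eps>0$, and let $\calT$ be a rank decomposition of width $r$.
Then,
\begin{align}
 r\leq\mu(\calT)\leq\frac{\omega}{2}\,r.
 \label{eq:sandwich}
\end{align}
After $\poly(N)2^r$ preprocessing, $Z_M(t;f)$ can be evaluated exactly with
\begin{align}
 O\Bigl(\sum_{B\in\calB}2^{|B|}+|\calB|\,2^{(1+\eps)\mu(\calT)}\Bigr)
\end{align}
arithmetic operations.
With schoolbook matrix multiplication, the second term is $|\calB|\,2^{3r/2}$.
\end{theorem}

\begin{proof}
At each internal node, $\tau+\omega(a,b,c)$ is at least each cut-rank in \eqref{eq:dims}.
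Every nonroot node is a child of an internal node, so $r\leq\mu(\calT)$.
For the other inequality, assume by symmetry that $c=\min\{a,b,c\}$.
Since $\tau+a+b\leq r$ and $2c\leq r$, \eqref{eq:omega} gives
\[
 \tau+\omega(a,b,c)\leq r+(\omega-2)r/2=\omega r/2.
\]

Initialize the leaves by enumeration and perform each join as in Lemma~\ref{lem:normal}.
The index permutations are tabulated in preprocessing, and the transforms cost $O(r2^r)$ operations per node.
The matrix products cost $O(2^{\tau+\omega(a,b,c)+\eps'(a+b+c)})$ for any fixed $\eps'>0$.
Adding the equations in \eqref{eq:dims} shows that $\tau+a+b+c\leq3r/2$.
Taking $\eps'=2\eps/3$ gives the first cost bound.
The schoolbook cost is $O(2^{\tau+a+b+c})$, which gives the second.
\end{proof}

The corresponding bound in~\cite[Corollary~4.4]{CP} has second term $|\calB|4^r$, with the same tree and the same table sizes.

\subsection{Optimality among tensor networks}

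To compare with all representations at once, we keep only the feature that pairwise contractions have in common.

\begin{definition}[Tree evaluator]
A \emph{tree evaluator} for $(M,t,\calB)$ assigns a table to each node of a rooted binary tree with leaf set $\calB$.
The entries at a leaf $B$ are linear in $f_B$.
An internal node forms products, each of a linear form in one child's table and a linear form in the other's.
Its entries are linear combinations of these products.
The root entry must equal $Z_M(t;f)$ for all probability tables $f$.
All coefficients may depend arbitrarily on $M$ and $t$, and the \emph{cost} is the number of products.
\end{definition}

Consider any TN made of one copy of each $f_B$ and arbitrary constant tensors.
Every pairwise contraction of it is a tree evaluator.
Absorbing a constant tensor is a linear map, and merging two weight-dependent tensors uses one product per scalar multiplication.
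The model therefore covers generator and detector networks, changes of constraint basis, Fourier transforms, and slicing with a fixed order.
It also covers Rank DP and the algorithm of Theorem~\ref{thm:fast}.

\begin{theorem}[Lower bound for every instance]
\label{thm:lower}
Every tree evaluator for $(M,t,\calB)$ has cost at least $2^{\mu(M)-1}\geq2^{\rw(M)-1}$.
\end{theorem}

\begin{proof}
Translate to $t=0$.
Let $\calT$ be the evaluator's tree, and let $u$ attain $\mu(\calT)$, with parameters $\tau,a,b,c$.
Suppose that $u$ forms $p$ products.
The root entry is linear in these products, with coefficients that depend only on the tables in $Y_3$.
Choosing each $f_B$ to be the point mass at $e_B$ gives functions $\xi_i,\eta_i,\zeta_i$ with
\[
 \one[Me=0]=\sum_{i=1}^p\xi_i(e_{Y_1})\,\eta_i(e_{Y_2})\,\zeta_i(e_{Y_3})
 \qquad\text{for all }e\in\FF_2^d.
\]
Restrict $e_{Y_j}$ to one preimage under $M_{Y_j}$ of each $h_j\in I_j$.
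The left side becomes $\one[h_1+h_2+h_3=0]$, the tensor of the join.
By Lemma~\ref{lem:normal}, we obtain $R(\langle2^\tau\rangle\otimes T)\leq p$, where $T:=\langle2^c,2^a,2^b\rangle$.
In particular, $p\geq2^\tau$.

We now use a standard step from the proof of Sch\"onhage's asymptotic sum inequality~\cite{BCS}.
Set $p':=\lceil p/2^\tau\rceil\leq2p/2^\tau$.
The tensor $\langle2^\tau\rangle\otimes T^{\otimes(j+1)}$ is a restriction of $\langle p\rangle\otimes T^{\otimes j}$, and hence of $\langle p'\rangle\otimes\langle2^\tau\rangle\otimes T^{\otimes j}$.
Induction gives $R(\langle2^\tau\rangle\otimes T^{\otimes j})\leq2^\tau(p')^j$.
Letting $j\to\infty$ yields $2^{\omega(a,b,c)}\leq p'$, so $p\geq2^{\mu(\calT)-1}\geq2^{\mu(M)-1}$.
The last inequality of the theorem follows from \eqref{eq:sandwich}.
\end{proof}

Thus, the optimal cost of a tree evaluator lies between $2^{\mu(M)-1}$ and $\poly(N)2^{(1+\eps)\mu(M)}$ on every instance.
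The upper bound in \eqref{eq:sandwich} is asymptotically attained with single-qubit noise.

\begin{proposition}[Random CSS codes]
\label{prop:random}
For even $n$, let $C_X\subseteq\FF_2^n$ be a uniformly random subspace of dimension $n/2$, and let $C_Z$ be any hyperplane of $C_X^\perp$.
With probability $1-o(1)$, the $[[n,1]]$ code with $S=C_X\times C_Z$ satisfies
\[
 \rw(M)=2n/3\pm O(\sqrt n),\qquad\mu(M)=\omega n/3\pm O(\sqrt n).
\]
\end{proposition}

Supplemental Section~\ref{app:random} contains the proof.

\section{Decoding with many logical qubits}
\label{sec:search}

We now select the best label without evaluating all $2^q$ likelihoods.
The starting point is that a Fourier coefficient of the posterior needs only the syndrome constraints.
For $y\in\FF_2^q$,
\begin{align}
 \sum_\ell(-1)^{y\cdot\ell}P(s,\ell)=Z_D(s;f^y),
 \qquad f^y_B(e_B):=(-1)^{y\cdot O_Be_B}f_B(e_B).
 \label{eq:fourier}
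\end{align}

\begin{theorem}[Label search]
\label{thm:search}
Let $\pi_*:=\max_\ell\pi(\ell)$, which need not be known in advance.
All maximizing labels can be found deterministically with $O(q^3/\pi_*^2)$ evaluations of $Z_D$ and $Z_M$, and $\poly(N)$ further operations per evaluation.
For a stabilizer code under independent single-qubit Pauli noise, every evaluation reduces to one stabilizer sum $Z_S$.
\end{theorem}

\begin{proof}
For a threshold $0<\theta\leq1/2$, we construct a list containing every label with $\pi(\ell)\geq\theta$.
Let $Q$ be the least power of two with $Q\geq q/\theta$.
For $\gamma\in\FF_Q$, define the $\FF_2$-linear map
\[
 h_\gamma(\ell):=\sum_{i=1}^q\ell_i\gamma^{i-1}\in\FF_Q,
\]
and call its fibers buckets.
For every $\gamma$ and $i$, compute the joint posterior distribution of $(h_\gamma(\ell),\ell_i)$.
This pair is linear in $\ell$, so its distribution follows by Fourier inversion from $2Q$ values of \eqref{eq:fourier}.
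For every $\gamma$ and every bucket, add to the list the label whose $i$th bit is the more probable value of $\ell_i$ in that bucket, breaking ties arbitrarily.

Suppose that $\pi(\ell)\geq\theta$.
Any other label shares its bucket for at most $q-1$ values of $\gamma$, since their difference is a nonzero polynomial of degree less than $q$.
Averaged over $\gamma$, the other labels in this bucket therefore have mass at most $(q-1)/Q<\theta$.
For some $\gamma$, the label $\ell$ holds more than half of the mass of its bucket.
It then wins the vote on every bit and appears in the list.

Evaluate the posterior of each of the at most $Q^2$ listed labels.
The whole round uses $O(qQ^2)=O(q^3/\theta^2)$ evaluations.
Run rounds with $\theta=1/2,1/4,\ldots$ until some listed label has posterior at least $\theta$.
At that point $\pi_*\geq\theta$, so the list contains all maximizers.
The last threshold is at least $\pi_*/2$, and summing over the rounds gives the bound.

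For a stabilizer code, let $e^0$ be an error with syndrome $s$.
The identity
\[
 \one[e+e^0\in S^{\perp_s}]=|S|^{-1}\sum_{u\in S}(-1)^{\langle u,e+e^0\rangle_s}
\]
gives $Z_D(s;f)=|S|^{-1}Z_S(\widehat f)$, where $\widehat f_i(u_i):=\sum_{e_i}(-1)^{\langle u_i,e_i+e^0_i\rangle_s}f_i(e_i)$.
\end{proof}

\begin{corollary}[MLD complexity]
\label{cor:mld}
Let $r$ be the rank-width of the Tanner graph of $M$ over fault blocks and singleton checks, as in~\cite[Theorem~4.3]{CP}.
Then, MLD takes $\poly(N)2^{O(r)}/\pi_*^2$ operations, including decomposition construction.
For a stabilizer code with single-qubit noise and a given decomposition $\calT$, it takes $\poly(n)2^{(1+\eps)\mu(\calT)}/\pi_*^2$ operations.
\end{corollary}

\begin{proof}
The Tanner graph of $D$ is an induced subgraph of that of $M$, so both $\rw(D)$ and $\rw(M)$ are at most $r$.
Construct a decomposition for each and apply Theorems~\ref{thm:fast} and~\ref{thm:search}.
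For a stabilizer code, the single tree $\calT$ serves all evaluations.
\end{proof}

A running time independent of the syndrome follows by running one round at a fixed threshold $\theta$.
The best listed label is optimal whenever $\pi_*\geq\theta$.
Otherwise, MLD itself fails with probability greater than $1-\theta$.
On every syndrome, the failure probability of this decoder is therefore within a factor $1/(1-\theta)$ of the optimum.

For exact decoding of all syndromes, some dependence on $\pi_*$ is needed unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}
\label{prop:hard}
MLD is NP-hard for instances with $\rw(D),\rw(M)=O(\log N)$.
\end{proposition}

\begin{proof}
We reduce from Max-Cut on a graph with vertex set $[q]$ and $E\geq1$ edges.
Encode the $2E$ oriented edges by distinct strings in $\FF_2^b$, where $b=\lceil\log2E\rceil$.
Block $i$ is a pair $(c_i,x_i)\in\FF_2^b\times\FF_2$.
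The zero syndrome imposes $c_1=\cdots=c_q$, and the logical label is $(x_1,\ldots,x_q)$.
Let $f_i$ be uniform on the pairs $(c,x)$ in which $c$ encodes an oriented edge, $x=1$ if $i$ is its tail, and $x=0$ if $i$ is its head.
Then, $P(0,\ell)$ is proportional to the number of edges cut by $\ell$.
The instance has polynomial size, and \eqref{eq:cutrank} bounds the cut-rank of every union of blocks by $b$ for both matrices.
\end{proof}

\section{Separation from every tensor-network contraction}
\label{sec:beyond}

This section gives evaluators for stabilizer sums that run below the bound of Theorem~\ref{thm:lower}.
They accept signed tables, so each can be used in Theorem~\ref{thm:search}.
In the first two subsections, a square root also counts as an arithmetic operation.

\subsection{CSS codes}

A CSS code has $S=C_X\times C_Z$ with $C_X\subseteq C_Z^\perp$.
A Fourier transform of the $z$ coordinates replaces $C_Z$ by $C_Z^\perp$.
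The commutation condition then places both summation variables in one space.

\begin{theorem}[CSS likelihoods by convolution]
\label{thm:css}
For every $[[n,k]]$ CSS code and all real tables $f_i$, the sum $Z_S(f)$ can be evaluated exactly in $\poly(n)2^\kappa$ operations, where
\[
 \kappa:=k+\min\{\dim C_X,\dim C_Z\}\leq(n+k)/2.
\]
For the codes of Proposition~\ref{prop:random}, MLD thus takes $\poly(n)2^{n/2}$ operations, whereas every tree evaluator costs at least $2^{\omega n/3-O(\sqrt n)}$.
\end{theorem}

\begin{proof}
Exchanging $X$ and $Z$ if necessary, assume that $\dim C_X\leq\dim C_Z$.
The space $V:=C_Z^\perp$ has dimension $\kappa$ and contains $C_X$.
Substituting $\one[z\in C_Z]=|V|^{-1}\sum_{y\in V}(-1)^{y\cdot z}$ gives
\begin{align}
 Z_S(f)=\frac1{|V|}\sum_{x\in C_X}\sum_{y\in V}\prod_{i=1}^ng_i(x_i,y_i),
 \qquad g_i(a,b):=f_i(a,0)+(-1)^bf_i(a,1).
 \label{eq:partial}
\end{align}
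Suppose first that all entries of all $g_i$ are nonzero.
Choose complex numbers with
\[
 \gamma_i^2=\frac{g_i(1,0)g_i(0,1)}{g_i(0,0)g_i(1,1)},\qquad
 \alpha_i=\frac{g_i(1,0)}{g_i(0,0)\gamma_i},\qquad
 \beta_i=\frac{g_i(0,1)}{g_i(0,0)\gamma_i}.
\]
Checking the four values of $(a,b)$ shows that
\begin{align}
 g_i(a,b)=g_i(0,0)\,\alpha_i^a\,\beta_i^b\,\gamma_i^{a\oplus b}.
 \label{eq:split}
\end{align}
Set $g_0:=\prod_ig_i(0,0)$ and define three functions on $V$ by
\[
 \Phi_1(x):=\one[x\in C_X]\prod_i\alpha_i^{x_i},\qquad
 \Phi_2(x):=\prod_i\beta_i^{x_i},\qquad
 \Phi_3(x):=\prod_i\gamma_i^{x_i}.
\]
For a character $\chi$ of $V$, write $\widehat\Phi_j(\chi):=\sum_{x\in V}\chi(x)\Phi_j(x)$.
Then,
\begin{align}
 Z_S(f)=\frac{g_0}{|V|}\sum_{x,y\in V}\Phi_1(x)\Phi_2(y)\Phi_3(x+y)
 =\frac{g_0}{|V|^2}\sum_\chi\widehat\Phi_1(\chi)\widehat\Phi_2(\chi)\widehat\Phi_3(\chi).
 \label{eq:conv}
\end{align}
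Tabulating the three functions and their Walsh--Hadamard transforms takes $\poly(n)2^\kappa$ operations.

In general, add a variable $\eta$ to every entry of every $g_i$.
The sum in \eqref{eq:partial} becomes a polynomial in $\eta$ of degree at most $n$.
At most $4n$ values of $\eta$ produce a zero entry.
Evaluate at $n+1$ other values and interpolate at $\eta=0$.

The final claim follows from four evaluations, Theorem~\ref{thm:lower}, and Proposition~\ref{prop:random}.
\end{proof}

The lower bound does not apply because \eqref{eq:split} sends nonlinear functions of each qubit's table into three separate branches of the computation.

\subsection{Reed-Muller code families}

The punctured quantum Reed-Muller code $\calR_m$, $m\geq3$, has $n=2^m-1$ qubits indexed by nonzero $v\in\FF_2^m$, and $k=1$.
Its space $C_X$ consists of the evaluations of linear functions of $v$, and $V=C_Z^\perp$ consists of the evaluations of affine functions.
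The code $\calQ_{m,L}$ concatenates $L$ outer levels of the Steane code with inner code $\calR_m$.
These are the two families of~\cite[Corollary~5.3]{CP}.

\begin{theorem}[Near-linear decoding]
\label{thm:rm}
Under independent single-qubit Pauli noise, MLD for $\calR_m$ or $\calQ_{m,L}$ takes $O(n^{3/2}\sqrt{\log n})$ operations, where $n$ is the code length.
It takes $O(n\log n)$ operations if the noise is identically distributed, or if $p_I\neq p_Z$ and $p_X\neq p_Y$ on every qubit.
Every tree evaluator for $\calR_m$ costs $\Omega(n^2)$.
\end{theorem}

\begin{proof}
Consider $\calR_m$, for which $|V|=2(n+1)$.
We first tabulate the $\Phi_j$ quickly.
Set $\alpha_0=1$ and $A(\lambda,b):=\prod_{v:\lambda\cdot v=b}\alpha_v$ for $\lambda\in\FF_2^m$ and $b\in\FF_2$.
Write $\lambda=(\lambda',\lambda_m)$, and let $A_0,A_1$ be the analogous tables for the halves $v_m=0$ and $v_m=1$.
Then,
\[
 A(\lambda,b)=A_0(\lambda',b)\,A_1(\lambda',b+\lambda_m),
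\]
so recursion gives all entries in $O(n\log n)$ multiplications.
For the word $x_v=\lambda\cdot v+b$, the product $\prod_v\alpha_v^{x_v}$ equals $A(\lambda,1+b)$.
The same applies to $\beta$ and $\gamma$, so \eqref{eq:conv} costs $O(n\log n)$ operations.

It remains to handle the set $E:=\{(v,a,b):g_v(a,b)=0\}$ of zero entries.
One method replaces these entries by $\eta$ and interpolates a polynomial of degree at most $|E|$.
Its cost is $O((|E|+1)n\log n)$.

A second method is faster when $E$ is large.
Define
\[
 \Psi_1(x):=\sum_{(v,a,b)\in E}(-1)^{a+x_v},\quad
 \Psi_2(x):=\sum_{(v,a,b)\in E}(-1)^{b+x_v},\quad
 \Psi_3(x):=\sum_{(v,a,b)\in E}(-1)^{a+b+x_v}.
\]
Walsh--Hadamard transforms give these functions on $V$ in $O(n\log n)$ operations.
The number of zero factors in the term $(x,y)$ of \eqref{eq:partial} is
\begin{align}
 \tfrac14\bigl(|E|+\Psi_1(x)+\Psi_2(y)+\Psi_3(x+y)\bigr).
 \label{eq:zeros}
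\end{align}
If it vanishes, one of the three $\Psi$ values has magnitude at least $|E|/3$.
Each $\Psi_j$ has the form $\sum_vc_v(-1)^{x_v}$, with $|c_v|\leq2$ and $\sum_v|c_v|\leq|E|$.
The characters $x\mapsto(-1)^{x_v}$ of $V$ are distinct, so Parseval's identity gives $\sum_{x\in V}\Psi_j(x)^2\leq2|V||E|$.
Thus, at most $18|V|/|E|$ words satisfy $|\Psi_j(x)|\geq|E|/3$.

Enumerate the $O(n^2/|E|)$ pairs in which $x$, $y$, or $x+y$ is such a word, counting each pair once.
Keep those for which \eqref{eq:zeros} vanishes.
Their terms are $g_0\Phi_1(x)\Phi_2(y)\Phi_3(x+y)$, where the factors are computed with all zero entries replaced by one.
This method costs $O(n\log n+n^2/|E|)$.

The better method always costs $O(n^{3/2}\sqrt{\log n})$.
If $p_I\neq p_Z$ and $p_X\neq p_Y$ on every qubit, then $E$ is empty.
Translating a table only permutes the entries of $g_v$ and changes their signs.
For identically distributed noise, $E$ is therefore empty or has at least $n$ elements.
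In these cases, the cost is $O(n\log n)$.

MLD needs four such sums and one error with the observed syndrome.
The monomial $Z$ checks prescribe sums of $x_v$ over all $v$ containing a given set of coordinates, and the fast M\"obius transform solves these equations in $O(n\log n)$ operations.
A nonzero $X$-check syndrome $v$ is produced by a $Z$ error on qubit $v$.

For $\calQ_{m,L}$, compute the four class likelihoods of each inner block in this way.
Exact message passing through the Steane levels~\cite{Poulin} then takes a constant number of operations per node.

Finally, every binary tree on the qubits of $\calR_m$ has a cut with at least $n/3\geq2^{m-2}$ qubits on each side.
The labels on each side span at least $m-1$ dimensions.
Applying \eqref{eq:cutrank} to generator matrices of $C_X$ and $V$ gives $\rho\geq4(m-1)-m-(m+1)=2m-5$.
Theorem~\ref{thm:lower} gives the lower bound.
\end{proof}

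\subsection{Quantum LDPC codes}

A stabilizer code family is LDPC if it comes with generators of bounded weight, with a bounded number acting on each qubit.
We use the following result.

\begin{theorem}[{Sparse contraction~\cite[Theorem~D.1]{OpenAIETH}; see also~\cite[Theorem~A.1]{KKN}}]
\label{thm:sparse}
Consider a bipartite graph with $O(n)$ vertices, $O(n)$ edges, and maximum degree at most $\lceil n^{9/10}\rceil$.
Each edge carries a bit, and each vertex tests its incident bits with a given Boolean circuit of size $\poly(n)$.
The number of assignments passing all tests can be computed deterministically in time $2^{O(n/\sqrt{\log n})}$.
\end{theorem}

The lower bound uses an estimate in the spirit of the code tradeoffs of~\cite{BPT,Kashyap}, proved in Supplemental Section~\ref{app:good}.

\begin{lemma}
\label{lem:good}
Every $[[n,k,d_{\min}]]$ stabilizer code with $d_{\min}\geq2$ has $\rw(M)\geq kd_{\min}/(2n)$.
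\end{lemma}

\begin{theorem}[Subexponential decoding]
\label{thm:ldpc}
Consider an LDPC family under independent single-qubit Pauli noise with rational probabilities of $\poly(n)$ bits.
Each likelihood can be computed exactly in $2^{O(n/\sqrt{\log n})}$ bit operations, and MLD takes $2^{O(n/\sqrt{\log n})}/\pi_*^2$ bit operations for any $k$.
If $k,d_{\min}=\Omega(n)$, as for the codes of~\cite{PK}, every tree evaluator costs $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:search}, it suffices to evaluate stabilizer sums.
After clearing denominators, their tables have integer entries of $\poly(n)$ bits.
Let the $m=O(n)$ nonzero generators be the rows of $H$.
Then,
\[
 2^{m-\dim S}Z_S(f)=\sum_{\lambda\in\FF_2^m}\prod_{i=1}^nf_i\bigl((H^{\mathsf T}\lambda)_i\bigr)=:\Sigma.
\]
The integer $\Sigma$ has $\poly(n)$ bits.
By the Chinese remainder theorem, it suffices to compute it modulo every odd prime $p$ up to a polynomial bound.

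Fix $p$ and a primitive root $g$.
Let $N_a$ count the $\lambda$ for which all factors are nonzero modulo $p$ and their discrete logarithms sum to $a$ modulo $p-1$.
Then, $\Sigma\equiv\sum_{a=0}^{p-2}N_ag^a\pmod p$.

To compute $N_a$, divide the qubits into $O(\sqrt n)$ consecutive groups of size $O(\sqrt n)$.
Introduce a $\lceil\log p\rceil$-bit running sum between successive groups.
Fix the initial sum to $0$ and the final sum to $a$.
Each group becomes a vertex, which tests that its factors are nonzero and that its outgoing sum is the correctly reduced update of its incoming sum.
Each bit of $\lambda$ or of a running sum becomes an equality vertex joined to the groups that read it.

This bipartite graph has $O(n)$ vertices and edges and maximum degree $O(\sqrt n)$.
The running sums are determined by $\lambda$, so exactly $N_a$ assignments pass.
Polynomially many applications of Theorem~\ref{thm:sparse} therefore give $\Sigma$.
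The lower bound follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:good}.
\end{proof}

The dense logical operators never enter the sparse graph, because they only change the local tables.
Fixing $\theta=2^{-n/\sqrt{\log n}}$ gives a decoder that runs in time $2^{O(n/\sqrt{\log n})}$ on every syndrome.
Its failure probability is within a factor $1/(1-\theta)$ of the optimum.

\section{Discussion}
\label{sec:discussion}

We identified the multiplication width as the exponent of optimal tree-structured likelihood evaluation.
It lies between the rank-width and $\omega/2$ times the rank-width, which gives a nearly quadratic improvement on the $4^r$ bound for Rank DP.
A Fourier search extends exact decoding to exponentially many logical classes.
Convolution and sparse contraction then evaluate likelihoods faster than any tree evaluator.

These results have several limits.
Theorem~\ref{thm:fast} takes a decomposition as input, and we give no efficient way to minimize $\mu(\calT)$ exactly.
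The lower bounds concern evaluators that are correct for all local noise distributions.
Our algorithms use subtraction, so they do not inherit the relative roundoff guarantee of nonnegative Rank DP.
The bound $\omega\leq9/4$ and Theorem~\ref{thm:sparse} come from recent preprints and are of asymptotic interest only.
The schoolbook join, the label search, and the CSS and Reed-Muller algorithms use neither.

Two questions remain.
One is whether an algorithm outside the tree model achieves $\poly(N)2^{cr}$ with $c<\omega/2$ on all instances.
The other is whether subexponential likelihood evaluation extends to codes with dense stabilizers.

\paragraph{Statement of AI use.}
This paper was written by an AI system.
It reports no numerical experiments.

\begin{thebibliography}{99}
\small
\bibitem{ChubbFlammia} C.~T. Chubb and S.~T. Flammia. Statistical mechanical models for quantum codes with correlated noise. \emph{Ann. Inst. Henri Poincar\'e D} 8, 2021.
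\bibitem{IyerPoulin} P.~Iyer and D.~Poulin. Hardness of decoding quantum stabilizer codes. \emph{IEEE Trans. Inf. Theory} 61, 2015.
\bibitem{CP} B.~Cheng and F.~Pan. Exact maximum likelihood decoding beyond treewidth via rank-decomposition dynamic programming. arXiv:2609.39556, 2026.
\bibitem{OpenAIMM} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, October 2026.
\bibitem{Alman} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025.
\bibitem{OpenAIETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.
\bibitem{Forney} G.~D. Forney, Jr. Codes on graphs: normal realizations. \emph{IEEE Trans. Inf. Theory} 47, 2001.
\bibitem{deColnet} A.~de Colnet, F.~Geerts, R.~Hai, A.~Laarman, J.~H. Lee, and G.~A. P\'erez. Quadratic sums-of-powers for fixed-parameter tractable quantum-circuit simulation. arXiv:2605.29944, 2026.
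\bibitem{Kuyanov} F.~Kuyanov and A.~Kissinger. Efficient classical simulation of low-rank-width quantum circuits using ZX-calculus. arXiv:2603.06764, 2026.
\bibitem{Geerts} F.~Geerts, R.~Hai, M.~Lanzinger, R.~Pichler, E.~Sallinger, and D.~Unterberger. Unifying and extending strong simulation of quantum circuits. arXiv:2610.00547, 2026.
\bibitem{Poulin} D.~Poulin. Optimal and efficient decoding of concatenated quantum block codes. \emph{Phys. Rev. A} 74, 052333, 2006.
\bibitem{BSV} S.~Bravyi, M.~Suchara, and A.~Vargo. Efficient algorithms for maximum likelihood decoding in the surface code. \emph{Phys. Rev. A} 90, 032326, 2014.
\bibitem{Xu} C.~Xu, M.~He, Y.~Wang, and Y.~Gu. From Steiner trees to exact maximum-likelihood decoding of the gross code: an explicit PEPS representation of bivariate bicycle codes and its applications. arXiv:2612.05901, 2026.
\bibitem{Dorn} F.~Dorn. Dynamic programming and fast matrix multiplication. \emph{ESA}, 2006.
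\bibitem{BFG} S.~Bravyi, D.~Fattal, and D.~Gottesman. GHZ extraction yield for multipartite stabilizer states. \emph{J. Math. Phys.} 47, 062106, 2006.
\bibitem{AKK} P.~Austrin, P.~Kaski, and K.~Kubjas. Tensor network complexity of multilinear maps. \emph{Theory of Computing} 18, 2022.
\bibitem{KM} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.} 22, 1993.
\bibitem{CM} G.~Cormode and S.~Muthukrishnan. What's hot and what's not: tracking most frequent items dynamically. \emph{ACM Trans. Database Syst.} 30, 2005.
\bibitem{Majdoddin} R.~Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622, 2026.
\bibitem{LDPClist} List decoding binary LDPC codes up to capacity in subexponential time. arXiv:2612.45669.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}, Chapters 14--15. Springer, 1997.
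\bibitem{LottiRomani} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.} 23, 1983.
\bibitem{KKN} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{BPT} S.~Bravyi, D.~Poulin, and B.~Terhal. Tradeoffs for reliable quantum information storage in 2D systems. \emph{Phys. Rev. Lett.} 104, 050503, 2010.
\bibitem{Kashyap} N.~Kashyap. Constraint complexity of realizations of linear codes on arbitrary graphs. \emph{IEEE Trans. Inf. Theory} 55, 2009.
\bibitem{PK} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. \emph{STOC}, 2022.
\end{thebibliography}

\clearpage
\appendix
\part*{Supplemental material}

\section{Widths of random CSS codes}
\label{app:random}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
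Set $j:=\lceil2\sqrt n\rceil$.
Call an $(n/2)\times n$ binary matrix \emph{typical} if
\begin{enumerate}
 \item every set of $u\leq n/2$ columns has rank greater than $u-j$, and
 \item for every partition of the columns into three parts, the three column spaces intersect in dimension less than $j$.
\end{enumerate}
We first show that a uniformly random matrix is typical with probability $1-o(1)$.
The space $\FF_2^u$ has at most $4\cdot2^{j(u-j)}$ subspaces of dimension $j$.
A fixed set of $u$ columns annihilates a given one with probability $2^{-jn/2}$.
Hence, the first condition fails for this set with probability at most $4\cdot2^{-j^2}$.

For the second condition, fix a partition and a $j$-dimensional subspace of $\FF_2^{n/2}$ with a chosen basis.
The span of $u$ columns contains this subspace only if some $j$ independent vectors of $\FF_2^u$ map to its basis.
This has probability at most $2^{ju-jn/2}$.
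The three parts are independent and their sizes sum to $n$, so all three spans contain the subspace with probability at most $2^{-jn/2}$.
Summing over subspaces again gives $4\cdot2^{-j^2}$.
A union bound over $2^n$ sets and $3^n$ partitions proves the claim.

Both $C_X$ and $C_X^\perp$ are uniformly distributed.
Each is distributed as the kernel of a random matrix conditioned on full row rank, an event of probability greater than $1/4$.
With probability $1-o(1)$, they therefore have typical parity-check matrices $H$ and $H'$.
We take $M$ to be the block-diagonal matrix with blocks $H,H'$, together with one row that cuts out $C_Z$.
It has $n+1$ rows.

Consider any rank decomposition.
Starting at the root, move to a child containing more than $n/2$ qubits for as long as possible.
The final node is internal, and its three parts contain $n_1,n_2,n_3\leq n/2$ qubits.
Let $U_i:=\im M_{Y_i}$, and note that $I_i\cap I_{i'}=U_i\cap U_{i'}$ for $i\neq i'$.
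The first condition gives $\dim U_i\geq2n_i-2j$.
Deleting the extra coordinate maps $W=U_1\cap U_2\cap U_3$ into the product of the triple intersections for $H$ and $H'$, with kernel of dimension at most one.
The second condition thus gives $\dim W\leq2j$.
By \eqref{eq:complements},
\[
 a=\dim(U_1\cap U_2)-\dim W\geq2n_1+2n_2-(n+1)-6j.
\]
Adding the analogous bounds for $b$ and $c$ gives $a+b+c\geq n-18j-3$.
By \eqref{eq:omega}, $\mu(M)\geq\omega n/3-O(\sqrt n)$.

Conversely, divide the qubits into three nearly equal groups and build a tree in which each group forms a subtree.
Every cut has a side with at most $\lceil n/3\rceil$ qubits, so $\rw(M)\leq2\lceil n/3\rceil$.
Combining these bounds with $\mu(M)\leq\omega\rw(M)/2$ proves both estimates.
\end{proof}

\section{Rank-width from code parameters}
\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix a decomposition of width $r$.
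While at least $d_{\min}$ qubits remain, select a lowest node with at least $d_{\min}/2$ remaining qubits below it, and remove those qubits as one piece.
The selected node is a leaf, or each of its children has fewer than $d_{\min}/2$ remaining qubits.
In either case, the piece has fewer than $d_{\min}$ qubits.
At most $2n/d_{\min}$ nodes are selected, and the leftover qubits form a final piece.

Each piece is the set below a selected node or the root, minus the sets below its maximal previously selected descendants.
By symmetry and submodularity, its cut-rank is at most the sum of the cut-ranks of these nodes.
Each selected node occurs in at most two such sums, and the root has cut-rank zero.
Summing over the pieces $U$ gives
\begin{align}
 \sum_U\rho(U)\leq4nr/d_{\min}.
 \label{eq:pieces}
\end{align}

Let $S_U$ be the subspace of stabilizers supported in $U$.
Since $|U|<d_{\min}$, every vector of $S^{\perp_s}$ supported in $U$ lies in $S_U$.
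These vectors form the symplectic complement of the projection of $S$ onto $U$.
That projection therefore has dimension $2|U|-\dim S_U$.
Its dimension also equals $\dim S-\dim S_{\overline U}$, so \eqref{eq:cutrank} gives $\rho(U)=2|U|-2\dim S_U$.
The spaces $S_U$ have disjoint supports, and hence
\[
 \sum_U\rho(U)\geq2n-2\dim S=2k.
\]
Comparing with \eqref{eq:pieces} gives $r\geq kd_{\min}/(2n)$.
\end{proof}

\end{document}
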